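\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\f}{\mathbb{F}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\sq}{\operatorname{Sq}}

\begin{document}

\title{Recognizing $\sph^3$-bundles over $\sph^4$ by gluing maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

The total spaces of $\sph^3$-bundles over $\sph^4$ include Milnor's
exotic spheres \cite{milnor}, and by a theorem of Grove and Ziller
\cite{gz} they all carry metrics of nonnegative curvature. Grove and
Ziller asked whether the Berger space $\SO(5)/\SO(3)$ is such a total
space. This led Kitchloo and Shankar \cite{ks} to characterize the
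homotopy types of these bundles by two cohomological conditions. In
this note we give a short proof of their theorem, based on quaternion
multiplication.
\medskip

Fix $n\geq 1$, and let $X$ be a simply connected CW complex whose
integral cohomology is
\begin{equation}\label{coh}
 H^0(X)\cong H^7(X)\cong\Z,\qquad H^4(X)\cong\Z_n,\qquad
 H^j(X)=0\ \text{ otherwise.}
\end{equation}
The Bockstein $\beta:H^3(X,\Z_n)\to H^4(X)$ is then an isomorphism. An
orientation, that is, a generator $[X]$ of $H_7(X)$, determines the
\textit{linking form}
$$
 b(z,z')=\langle \beta^{-1}(z)\cup z',[X]\rangle\in\Z_n,
 \qquad z,z'\in H^4(X).
$$
Write $\Theta:H^4(X,\f_2)\to H^7(X,\f_2)$ for the secondary operation
associated with the Adem relation $\sq^2\sq^2=\sq^3\sq^1$. Since the
mod $2$ cohomology of $X$ vanishes in degrees $5$ and $6$, and
$\sq^3=\sq^1\sq^2$, this operation is everywhere defined and has no
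indeterminacy.

\begin{main}[Kitchloo--Shankar]\label{main}
The complex $X$ has the homotopy type of an $\sph^3$-bundle over
$\sph^4$ if and only if
\begin{itemize}
\item[(I)] $\Theta=0$, and
\item[(II)] for some orientation the linking form is standard: there is
a generator $z$ of $H^4(X)$ with $b(rz,sz)=rs$ for all $r,s\in\Z_n$.
\end{itemize}
The bundle can be taken to have structure group $\SO(4)$.
\end{main}

The proof in \cite{ks} starts from a map $X\to\sph^4$. It computes the
cohomology of the homotopy fiber by comparing Serre spectral sequences,
relates the answer to a Hopf invariant and to $b$, and corrects the map
until the fiber is a sphere. Zhu and Pan \cite{zp} extended that
argument to $\sph^{2k-1}$-fibrations over $\sph^{2k}$, stating the
criterion in terms of relative Whitehead products and drawing on
calculations of Sasao \cite{sasao1,sasao2}. For smooth manifolds,
Crowley and Escher \cite{ce} obtained a version up to homeomorphism
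from Wilkens' classification of $2$-connected $7$-manifolds.
\medskip

We work instead with the spaces obtained by gluing $D^4\times\sph^3$ to
$\sph^3$ along a map $\sph^3\times\sph^3\to\sph^3$ of bidegree $(n,k)$.
Condition (I) turns out to say that $X$ is one of these spaces, and its
linking form is then $\pm k$ times the standard one. The shear
$(x,y)\mapsto(xy,y)$ of $D^4\times\sph^3$ changes $k$ by $n$ without
changing the space, so (II) lets us take $k=1$. Finally, a map of
bidegree $(n,1)$ is homotopic to one of the form $x^myx^{n-m}$, which
defines a linear bundle. There are no spectral sequences, Hopf
invariants or Whitehead products in the argument, and the homotopy
groups of the Moore space are not computed.

Apart from elementary homotopy theory, as in \cite{hatcher}, we use two
classical facts about spheres.
\begin{itemize}
\item[(A)] The group $\pi_6(\sph^4)\cong\Z_2$ is generated by the
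suspension class $\eta^2$, and $\Theta$ is nonzero on
$\sph^4\cup_{\eta^2}e^7$ (see \cite{mt}).
\item[(B)] The group $\pi_6(\sph^3)\cong\Z_{12}$ is generated by the
class $\omega$ of the commutator $\sph^3\wedge\sph^3\to\sph^3$,
$(x,y)\mapsto xyx^{-1}y^{-1}$ (see \cite{james,puttmann}).
\end{itemize}
Both are also inputs to \cite{ks}, the second in the language of the
$J$-homomorphism; its short derivation is recalled at the end.

Some of the steps have predecessors. The description of sphere bundles
by gluing, their cell structure, and the effect of a change of
clutching function on the top cell go back to James and Whitehead
\cite{jw1,jw2}. Formula \eqref{decomp} below corresponds to a
decomposition in \cite{zp}, where it is deduced from \cite{sasao1}, and
the shear is a geometric counterpart of Sasao's result that the
relevant relative Whitehead product has order $n$. What we add is the
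use of gluing maps of arbitrary bidegree, which reduces these two steps
to an exact sequence and a change of coordinates.
\medskip

Section 1 introduces the glued spaces, computes their invariants and
deduces that (I) and (II) are necessary. Section 2 produces a gluing
map from (I). Section 3 uses (II) to make it linear.

\section{Necessity of the conditions}

Let $D^4$ be the unit ball in the quaternions, $\sph^3$ its boundary
with base point $1$, and $\sph^4=D^4/\sph^3$. Let $P$ be the Moore
space obtained by attaching $D^4$ to $\sph^3$ along $x\mapsto x^n$,
with inclusion $i:\sph^3\to P$ and collapse map $p:P\to\sph^4$. Let
$u\in H^3(P,\Z_n)$ be the class with value $1$ on $\sph^3$. Then
$v=\beta(u)$ is the generator of $H^4(P)$ carried by the $4$-cell. We
keep the names $u$ and $v$ for the unique extensions of these classes
to a complex $P\cup_f e^7$.

\begin{lem}\label{cells}
Let $X$ be as in \eqref{coh} and let $z$ generate $H^4(X)$. There is a
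homotopy equivalence $P\cup_f e^7\to X$, for some $f\in\pi_6(P)$, which
pulls $z$ back to $v$.
\end{lem}

\begin{proof}
The homology groups of $X$ are finitely generated
\cite[Proposition 3F.12]{hatcher}, so the only nonzero reduced ones are
$H_3(X)\cong\Z_n$ and $H_7(X)\cong\Z$. The class $\beta^{-1}(z)$ gives
an isomorphism $\pi_3(X)=H_3(X)\to\Z_n$. Choose a map $\sph^3\to X$
corresponding to $1$. It has order $n$, so it extends to a map
$P\to X$, which pulls $z$ back to $v$ and is a homology isomorphism
below degree $7$. By the Hurewicz theorem
$\pi_7(X,P)\cong H_7(X,P)\cong\Z$. Attaching a cell to $P$ along the
boundary $f$ of a generator gives a homology equivalence
$P\cup_f e^7\to X$ of simply connected complexes.
\end{proof}

\begin{lem}\label{theta}
The complex $X=P\cup_f e^7$ satisfies {\rm (I)} if and only if
$p_*f=0$ in $\pi_6(\sph^4)$.
\end{lem}

\begin{proof}
If $n$ is even, the map $X\to X/\sph^3=\sph^4\cup_{p_*f}e^7$ is an
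isomorphism on mod $2$ cohomology in degrees $4$ and $7$. The claim
follows from (A) and the naturality of $\Theta$.

If $n$ is odd, both statements hold. Indeed $H^4(X,\f_2)=0$. Also, by
the cofiber sequence of $P$, the composite of $p$ with a degree $n$
self map of $\sph^4$ is null homotopic. That self map sends the
suspension class $\eta^2$ to $n\eta^2\neq0$, so $p_*f\neq\eta^2$.
\end{proof}

For any map $\varphi:\sph^3\times\sph^3\to\sph^3$, put
$$
 E(\varphi)=\sph^3\cup_\varphi(D^4\times\sph^3).
$$
Homotopic maps give homotopy equivalent spaces. Projection to $D^4$
induces a map $\pi:E(\varphi)\to\sph^4$. If $\varphi(x,y)=\gamma(x)y$
with $\gamma:\sph^3\to\SO(4)$, then $\pi$ is the linear $\sph^3$-bundle
with clutching function $\gamma$.

We call $\varphi$ a \textit{gluing map of type $k$}, where $k\in\Z$, if
$$
 \varphi(x,1)=x^n,\qquad \varphi(1,y)=y^k.
$$
By homotopy extension, every map of bidegree $(n,k)$ is homotopic to
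one of this kind. For a gluing map, the subspace
$\sph^3\cup(D^4\times\{1\})$ of $E(\varphi)$ is exactly $P$, and its
complement is an open $7$-cell. Thus
$$
 E(\varphi)=P\cup_{g(\varphi)}e^7,\qquad g(\varphi)\in\pi_6(P).
$$
Explicitly, if $q:D^3\to\sph^3$ collapses the boundary to $1$, then
$g(\varphi)$ is represented by the map $\partial(D^4\times D^3)\to P$
given by
\begin{equation}\label{attach}
 (x,w)\longmapsto
 \begin{cases}
  \varphi(x,q(w))\in\sph^3 & \text{on } \sph^3\times D^3,\\
  \text{the image of $x$ in $P$} & \text{on } D^4\times\sph^2.
 \end{cases}
\end{equation}

\begin{prop}\label{invariants}
If $\varphi$ is a gluing map of type $k$, then $E(\varphi)$ satisfies
{\rm (I)}, and $b(v,v)=\pm k$, the sign depending on the orientation.
\end{prop}

\begin{proof}
Write $E=E(\varphi)$. Since $\pi$ extends $p$, we have
$p_*g(\varphi)=0$, and Lemma~\ref{theta} gives (I).

The natural map
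$\Phi:(D^4\times\sph^3,\sph^3\times\sph^3)\to(E,\sph^3)$ is an
isomorphism on relative cohomology. The class $v$ is the image of a
class $\bar v\in H^4(E,\sph^3)$ with $\Phi^*\bar v=e\times1$, where $e$
generates $H^4(D^4,\sph^3)$. On $\{1\}\times\sph^3$ the map $\Phi$ is
$y\mapsto y^k$, so $\Phi^*u=k(1\times s)$ modulo $n$, where $s$
generates $H^3(\sph^3)$. Hence
$$
 \Phi^*(\bar v\cup u)=k\,(e\times s)\pmod n.
$$
As $e\times s$ corresponds to a generator of
$H^7(E,\sph^3)\cong H^7(E)$, this gives
$b(v,v)=\langle u\cup v,[E]\rangle=\pm k$.
\end{proof}

Suppose now that $X$ is homotopy equivalent to an $\sph^3$-bundle over
$\sph^4$, linear or not. The bundle becomes trivial when pulled back to
$D^4$, so $X\simeq E(\varphi)$, where each $\varphi(x,\cdot)$ is a
homeomorphism. Thus $\varphi$ has bidegree $(d,\pm1)$ for some $d$, and
$d=\pm n$ because $H_3(E(\varphi))\cong\Z/d\Z$. Quaternion conjugation
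in either factor is a homeomorphism of $D^4\times\sph^3$, so we may
take the bidegree to be $(n,1)$. After a homotopy, $\varphi$ is a
gluing map of type $1$, and Proposition~\ref{invariants} yields (I) and
(II).

\section{Construction of a gluing map}

Here we show that every complex $P\cup_f e^7$ satisfying (I) comes from
a gluing map. The idea is to compare it with a single bundle.

\begin{prop}\label{realize}
If $f\in\pi_6(P)$ and $p_*f=0$, then $f=g(\varphi)$ for a gluing map
$\varphi$ of some type $k$.
\end{prop}

\begin{proof}
Let $\mu_k(x,y)=y^kx^n$, a gluing map of type $k$, and put
$E=E(\mu_1)$ and $g=g(\mu_1)$. Then $\pi:E\to\sph^4$ is a linear bundle
whose fiber over the base point is $\sph^3\subset P$, and $\pi|_P=p$.
In the exact sequence
$$
 \pi_6(\sph^3)\longrightarrow\pi_6(E)
 \xrightarrow{\ \pi_*\ }\pi_6(\sph^4),
$$
the image of $f$ in $\pi_6(E)$ is killed by $\pi_*$, so it comes from
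some $\alpha\in\pi_6(\sph^3)$. Therefore $f-i_*\alpha$ vanishes in
$\pi_6(E)$ and is the boundary of an element of $\pi_7(E,P)$. By the
Hurewicz theorem, $\pi_7(E,P)\cong H_7(E,P)\cong\Z$ is generated by the
top cell, whose boundary is $g$. So for some integer $k$,
\begin{equation}\label{decomp}
 f=kg+i_*\alpha.
\end{equation}

We realize the two terms in turn. Since $\mu_k(x,y)=\mu_1(x,y^k)$, the
map $(x,y)\mapsto(x,y^k)$ induces a map $E(\mu_k)\to E$ which is the
identity on $P$ and has degree $k$ on the top cell. It therefore sends
the generator of $\pi_7(E(\mu_k),P)$ to $k$ times that of $\pi_7(E,P)$.
Taking boundaries gives $g(\mu_k)=kg$.

Next choose a closed $6$-ball $B\subset\sph^3\times\sph^3$ disjoint
from $\sph^3\vee\sph^3$. Deform $\mu_k$, relative to
$\sph^3\vee\sph^3$, until it is constant with value $1$ on $B$. By
\eqref{attach} this does not change the class $g(\mu_k)$. We may regard
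$B$ as a ball in the attaching sphere $\partial(D^4\times D^3)$, and we
orient it accordingly. Now replace the constant map on $B$ by a map
$(B,\partial B)\to(\sph^3,1)$ representing $\alpha$. The result is a
gluing map $\varphi$ of type $k$. The map \eqref{attach} has changed
only on $B$, from a constant to a representative of $i_*\alpha$. Hence
$g(\varphi)=kg+i_*\alpha=f$.
\end{proof}

\section{From gluing maps to bundles}

Two changes of the gluing map remain. The first is a change of
coordinates and the second is a homotopy.

\begin{prop}\label{shear}
If $\varphi$ is a gluing map of type $k\equiv\pm1\pmod n$, then
$E(\varphi)\simeq E(\varphi')$ for a gluing map $\varphi'$ of type $1$.
\end{prop}

\begin{proof}
Choose $\varepsilon=\pm1$ and $t\in\Z$ with $tn+\varepsilon k=1$. The
formula
$$
 h(x,y)=(xy^t,\,y^\varepsilon)
$$
defines a homeomorphism of the pair
$(D^4\times\sph^3,\sph^3\times\sph^3)$, so $E(\varphi\circ h)$ is
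homeomorphic to $E(\varphi)$. We have $\varphi(h(x,1))=x^n$, while
$y\mapsto\varphi(h(1,y))=\varphi(y^t,y^\varepsilon)$ has degree
$tn+\varepsilon k=1$. Thus $\varphi\circ h$ has bidegree $(n,1)$ and is
homotopic to a gluing map of type $1$.
\end{proof}

\begin{prop}\label{linear}
Every gluing map $\varphi$ of type $1$ is homotopic to
$(x,y)\mapsto x^myx^{n-m}$ for some $m\in\Z$.
\end{prop}

\begin{proof}
The map $a(x,y)=\varphi(x,y)\,(yx^n)^{-1}$ equals $1$ on
$\sph^3\vee\sph^3$, so it defines a map $\sph^3\wedge\sph^3\to\sph^3$.
By (B) its class is $m\omega$ for some $m$. The map
$x^myx^{-m}y^{-1}$ also represents $m\omega$, being the commutator
preceded by a degree $m$ self map of $\sph^3\wedge\sph^3$. Multiplying
a homotopy between the two on the right by $yx^n$ gives a homotopy from
$\varphi$ to $x^myx^{n-m}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Necessity was shown in Section 1. Assume (I) and (II), and let $z$ be
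the generator in (II). By Lemma~\ref{cells} we may suppose that
$X=P\cup_f e^7$ and $z=v$. By Lemma~\ref{theta} and
Proposition~\ref{realize}, $f=g(\varphi)$ for a gluing map $\varphi$ of
some type $k$. So $X\simeq E(\varphi)$ relative to $P$. Since
$b(v,v)=1$, Proposition~\ref{invariants} gives $k\equiv\pm1\pmod n$.
Propositions~\ref{shear} and~\ref{linear} now show that
$X\simeq E(\lambda)$, where $\lambda(x,y)=x^myx^{n-m}$. Each
$\lambda(x,\cdot)$ lies in $\SO(4)$, so $E(\lambda)$ is a linear
$\sph^3$-bundle over $\sph^4$.
\end{proof}

\begin{rem}
The proof of necessity also applies to a fibration over $\sph^4$ with
fiber homotopy equivalent to $\sph^3$. Its pullback to $D^4$ is fiber
homotopy trivial, so its total space is equivalent to some $E(\varphi)$
with $\varphi(1,\cdot)$ of degree $\pm1$, and nothing more was used.
\end{rem}

\begin{rem}
Fact (B) follows from the standard results quoted in
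\cite[Section 3]{ks}, by the argument given there. Let
$\rho\in\pi_3(\SO(3))$ be the class of $\rho(x)y=xyx^{-1}$. Pointwise
multiplication by $y^{-1}$ identifies the based self maps of $\sph^3$
of degree $1$ with those of degree $0$, so $\omega=\pm J(\rho)$. The
class $\rho$ stabilizes to twice a generator of $\pi_3(\SO)$, and the
stable $J$-homomorphism maps $\pi_3(\SO)$ onto $\pi_3^s\cong\Z_{24}$
\cite{adams}. Hence $\omega$ stabilizes to an element of order $12$,
and so it generates $\pi_6(\sph^3)\cong\Z_{12}$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{adams} J.~F. Adams, \emph{On the groups $J(X)$. IV}, Topology
\textbf{5} (1966), 21--71.

\bibitem{ce} D. Crowley and C.~M. Escher, \emph{A classification of
$S^3$-bundles over $S^4$}, Differential Geom. Appl. \textbf{18} (2003),
363--380; arXiv:math/0004147.

\bibitem{gz} K. Grove and W. Ziller, \emph{Curvature and symmetry of
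Milnor spheres}, Ann. of Math. \textbf{152} (2000), 331--367.

\bibitem{hatcher} A. Hatcher, \emph{Algebraic Topology}, Cambridge
University Press, 2002.

\bibitem{james} I.~M. James, \emph{Multiplication on spheres. II},
Trans. Amer. Math. Soc. \textbf{84} (1957), 545--558.

\bibitem{jw1} I.~M. James and J.~H.~C. Whitehead, \emph{The homotopy
theory of sphere bundles over spheres. I}, Proc. London Math. Soc. (3)
\textbf{4} (1954), 196--218.

\bibitem{jw2} I.~M. James and J.~H.~C. Whitehead, \emph{The homotopy
theory of sphere bundles over spheres. II}, Proc. London Math. Soc. (3)
\textbf{5} (1955), 148--166.

\bibitem{ks} N. Kitchloo and K. Shankar, \emph{On complexes equivalent
to $\sph^3$-bundles over $\sph^4$}, Internat. Math. Res. Notices (2001),
no.~8, 381--394. Section numbers refer to arXiv:math/0004013.

\bibitem{milnor} J. Milnor, \emph{On manifolds homeomorphic to the
$7$-sphere}, Ann. of Math. \textbf{64} (1956), 399--405.

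\bibitem{mt} R.~E. Mosher and M.~C. Tangora, \emph{Cohomology Operations
and Applications in Homotopy Theory}, Harper \& Row, 1968.

\bibitem{puttmann} T. P\"uttmann, \emph{On the commutator of unit
quaternions and the numbers $12$ and $24$}, arXiv:1101.5147.

\bibitem{sasao1} S. Sasao, \emph{On homotopy groups
$\pi_{2n}(K^n_m,S^n)$}, Proc. Japan Acad. \textbf{39} (1963), 557--558.

\bibitem{sasao2} S. Sasao, \emph{On homotopy type of certain complexes},
Topology \textbf{3} (1965), 97--102.

\bibitem{zp} Z. Zhu and J. Pan, \emph{Complexes equivalent to
$S^{2k-1}$-fibrations over $S^{2k}$}, arXiv:2508.13800.

\end{thebibliography}

\end{document}
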